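\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,total={6in,9.2in}]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title{A sharp logarithmic limit to quantum equilibration\\ for continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a state evolve under a Hamiltonian with purely continuous spectrum, and let $\sigma_A^2(T)$ be the variance over $[0,T]$ of the expectation value of a bounded observable $A$. Acevedo and Falc\'o bounded this variance for pure states and bounded Hamiltonians. We determine the fastest decay that any such bound can have, including the constant. For every such Hamiltonian and every state, there is a fixed observable of norm at most one with $\limsup_{T\to\infty}(\log T)^2\sigma_A^2(T)\ge4$. Conversely, we construct a singular continuous system for which $\sigma_A^2(T)\le(4+o(1))\|A\|^2/(\log T)^2$ uniformly in $A$. We also sharpen the bound of Acevedo and Falc\'o, extend it to mixed states and unbounded Hamiltonians, and give a necessary and sufficient condition for all bounded observables to equilibrate in a pure state.
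\end{abstract}

\section{Introduction}

Under unitary evolution a nonstationary state never converges, yet expectation values may stay close to their time averages at most times. This is called \emph{equilibration-on-average}; see \cite{gogolin} for a review. For discrete spectra the basic estimates are due to Reimann \cite{reimann}, Linden, Popescu, Short and Winter \cite{linden}, and Short \cite{short}. Short and Farrelly \cite{sf} gave a finite-time version. Later work found shorter time scales for particular classes of observables \cite{malabarba,garcia}, and showed that other observables can be very slow \cite{ght,malabarba}. Recent finite-time results treat macroscopic observables \cite{vikram} and, with matching lower bounds, a subsystem coupled to a finite maximally mixed bath \cite{cwiklinski}.

When the spectrum is purely continuous there is no stationary state to approach. Acevedo and Falc\'o \cite{af} therefore compare the evolving state with its own average over $[0,T]$, and bound the resulting variance $\sigma_A^2(T)$ uniformly over observables $A$ of norm at most one. Their theorem covers pure states and bounded Hamiltonians. They leave open the case of mixed states and the necessity of their conditions, and their estimate does not decide whether the variance can tend to zero for all observables. The closest other results for continuous spectrum that we know are Last's decay rates for compact observables \cite{last} and Guarneri's study of the entropy of the time-averaged state \cite{guarneri}.

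We study the worst-case variance $\sigma_*^2(T)=\sup_A\sigma_A^2(T)$, which is the best possible right-hand side in a theorem of this kind. Our main result, Theorem~\ref{thm:main}, is
\begin{equation}
\min\ \limsup_{T\to\infty}\,(\log T)^2\,\sigma_*^2(T)=4,
\end{equation}
where the minimum runs over all Hamiltonians with purely continuous spectrum and all initial states. Thus all bounded observables can equilibrate simultaneously, but only at a logarithmic rate. The lower bound is always witnessed by a single observable that does not depend on $T$. We prove three further results.
\begin{itemize}
\item \textbf{A finite-time bound} (Theorem~\ref{thm:upper}) for every Hamiltonian and every state. Whenever the estimate of \cite{af} is nontrivial, this bound implies it with two of its four terms deleted.
\item \textbf{A two-sided estimate} (Theorem~\ref{thm:criterion}) for pure states, in terms of the energy distribution at resolution $1/T$. It gives a necessary and sufficient condition for equilibration.
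\item \textbf{A dimension obstruction} (Corollary~\ref{cor:dim}). If all bounded observables equilibrate, the energy distribution has Hausdorff dimension zero. For absolutely continuous spectrum the worst-case variance has upper limit $1$, the largest possible value.
\end{itemize}

The logarithmic limit comes from two competing effects. Small fluctuations force the entropy of the averaged state to grow slowly. A state of small entropy has substantial weight in a subspace of small dimension, and there its fluctuations must be large.

Sections~\ref{sec:prelim} and~\ref{sec:erg} collect the tools. Section~\ref{sec:eq} defines equilibration and recalls the earlier estimates. Section~\ref{sec:cv} contains the results, and Section~\ref{sec:example} constructs the extremal system. Three technical proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\sinc y=(\sin y)/y$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

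\subsection{States and energy distributions}

Let $H$ be a self-adjoint operator, possibly unbounded, on a separable Hilbert space $\mathscr H$, with spectral measure $E$. We say that $H$ has purely continuous spectrum if it has no eigenvalues. For a density operator $\rho_0$, put $U_t=e^{-itH}$ and $\rho_t=U_t\rho_0U_t^\dagger$.

\begin{definition}[\textbf{Energy distribution}]
The energy distribution of $\rho_0$ is the probability measure $\mu(S)=\Tr\{E(S)\rho_0\}$. For a bounded Borel set $S$ with $\mu(S)>0$, let $v(S)$ be the standard deviation of $\mu$ conditioned on $S$, and let
\[
\varphi_S(t)=\frac1{\mu(S)}\int_Se^{-itx}\,\mu(dx).
\]
If $\mu(S)=0$, put $v(S)=0$ and $\varphi_S=1$.
\end{definition}

The product $\mu(S)v(S)$ is increasing in $S$, because
\begin{equation}\label{eq:mono}
\mu(S)^2v(S)^2=\frac12\iint_{S\times S}(x-y)^2\,\mu(dx)\mu(dy).
\end{equation}

We write $\mathcal B$ for the set of self-adjoint operators of norm at most one. It is compact and metrizable in the weak operator topology. A property holds for \emph{generic} $A\in\mathcal B$ if it holds on a dense $G_\delta$ subset.

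\subsection{Time averages and almost orthogonality}

Put $\av{f}_T=T^{-1}\int_0^Tf(t)\,dt$. The standard deviation of a scalar function $f$ over $[0,T]$ is the seminorm $\sd_T$ defined by
\begin{equation}\label{eq:sd}
\sd_T(f)^2=\av{|f-\av{f}_T|^2}_T=\frac1{2T^2}\int_0^T\!\!\int_0^T|f(t)-f(s)|^2\,dt\,ds .
\end{equation}
It satisfies $\sd_T(f)^2\le\av{|f-a|^2}_T$ for every constant $a$.

\begin{definition}[\textbf{Resonance number}]
The $\delta$-resonance number of a family $(G_p)$ of subsets of $\mathbb R$ is the supremum over $p$ of the number of indices $q$, including $p$, with $\dist(G_p,G_q)<\delta$.
\end{definition}

The following is a standard argument of large sieve type.

\begin{lemma}[\textbf{Almost orthogonality}]\label{lem:orth}
Let $f_p(t)=\int e^{i\omega t}\nu_p(d\omega)$ be finitely many functions, where $\nu_p$ is a finite complex measure carried by $\overline{G_p}$. If $(G_p)$ has $\delta$-resonance number at most $\mathcal N$, then
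\[
\av{\big|\textstyle\sum_pf_p\big|^2}_T\le\Big(1+\frac{2\pi}{\delta T}\Big)\,\mathcal N\,\sup_t\sum_p|f_p(t)|^2 .
\]
\end{lemma}

\begin{proof}
Selberg's majorant \cite{vaaler} is an integrable function $w\ge\mathbf 1_{[0,T]}$ on $\mathbb R$ such that $\int w=T+2\pi/\delta$ and $\int w(t)e^{i\omega t}dt=0$ for $|\omega|\ge\delta$. Hence $\int wf_p\overline{f_q}=0$ whenever $\dist(G_p,G_q)\ge\delta$. For the remaining pairs use $|f_pf_q|\le(|f_p|^2+|f_q|^2)/2$. This gives
\[
\int_0^T\Big|\sum_pf_p\Big|^2\le\int w\Big|\sum_pf_p\Big|^2\le\mathcal N\int w\sum_p|f_p|^2 .\qedhere
\]
\end{proof}

\section{Ergodic averages and their entropy}\label{sec:erg}

The $T$-time average of the state is the density operator $\bar\rho_T=\av{\rho_t}_T$. For continuous spectrum it spreads out indefinitely, as noted in \cite{af}.

\begin{lemma}[\textbf{Decay of ergodic averages}]\label{lem:erg}
If $H$ has purely continuous spectrum and $X$ is a self-adjoint Hilbert--Schmidt operator, then $\big\|\av{U_tXU_t^\dagger}_T\big\|_2\to0$ as $T\to\infty$.
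\end{lemma}

\begin{proof}
By von Neumann's ergodic theorem the averages converge in Hilbert--Schmidt norm to a self-adjoint operator commuting with every $U_t$. An eigenspace of the limit for a nonzero eigenvalue would be finite dimensional and invariant, so it would contain an eigenvector of $H$. The limit is therefore zero.
\end{proof}

Guarneri \cite{guarneri} measured this spreading by the von Neumann entropy of $\bar\rho_T$. That entropy may be infinite in our setting, so we use a regularized version with the opposite sign. For $0<\lambda<1$ and a density operator $\rho$ with eigenvalues $p_j$, define
\[
\Phi_\lambda(\rho)=\sum_j(p_j+\lambda)\log(1+p_j/\lambda).
\]

\begin{lemma}[\textbf{Regularized entropy}]\label{lem:ent}
Let $\rho$ and $\rho'$ be density operators.
\begin{itemize}
\item[(i)] $\frac12\Phi_\lambda(\rho)+\frac12\Phi_\lambda(\rho')-\Phi_\lambda\big(\frac{\rho+\rho'}2\big)\le\frac{\log2}{2}\|\rho-\rho'\|_1$.
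\item[(ii)] $\liminf_{\lambda\to0}\Phi_\lambda(\rho)/\log(1/\lambda)\ge1$.
\item[(iii)] The spectral projection $P$ of $\rho$ on $(\lambda,1]$ has rank at most $1/\lambda$, and
\[
\Phi_\lambda(\rho)\le2+\log(1/\lambda)\Tr\{P\rho\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:ent}.
\end{proof}

Part (i) is a form of the known bound on the quantum Jensen--Shannon divergence by the trace distance \cite{briet,audenaert}.

\section{Equilibration-on-Average}\label{sec:eq}

\begin{definition}[\textbf{Finite-time fluctuations}]
For a bounded operator $A$, put
\[
f_A(t)=\Tr\{A\rho_t\},\qquad\sigma_A(T)=\sd_T(f_A),\qquad\sigma_*(T)=\sup_{A\in\mathcal B}\sigma_A(T).
\]
We say that $A$ equilibrates on average if $\sigma_A(T)\to0$ as $T\to\infty$.
\end{definition}

This $\sigma_A(T)$ is the quantity estimated in \cite{af}. Clearly $\sigma_*\le1$. The function $\sigma_*$ is a supremum of continuous functions, hence measurable. Splitting an operator into real and imaginary parts gives
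\begin{equation}\label{eq:nonsa}
\sigma_A^2(T)\le2\|A\|^2\sigma_*^2(T)\qquad\text{for every bounded }A .
\end{equation}

In finite dimension and with nondegenerate energy gaps, Short \cite{short} proved that $\lim_T\sigma_A^2(T)\le\|A\|^2\sum_i\beta_i^2$, where the $\beta_i$ are the populations of the energy levels. The estimate for continuous variables is the following.

\begin{theorem}[\textbf{Acevedo and Falc\'o} \cite{af}]\label{thm:af}
Let $H$ be bounded, with purely continuous spectrum divided into finitely many cells $\Delta_i$ of equal length. Let $\rho_0$ be pure, $\|A\|\le1$ and $\beta_i=\mu(\Delta_i)$. Then
\[
\sigma_A^2(T)\le3\Big(\sum_i\beta_i^2+\mathscr F+\mathscr S_2^2+\mathscr S_4\Big),\qquad
\mathscr F=4\max_i\sup_{|t|\le T}\big(1-|\varphi_{\Delta_i}(t)|^2\big).
\]
\end{theorem}

The terms $\mathscr S_2$ and $\mathscr S_4$ are unweighted sums of suprema of an explicit kernel, which is at least $2|\sinc(\omega T/2)|$. The sum $\mathscr S_2$ runs over ordered pairs $(i,j)$ with $i\ne j$, and the supremum is over $\omega\in\Delta_i-\Delta_j$. The sum $\mathscr S_4$ runs over two distinct such pairs, and the supremum is over $\omega\in(\Delta_i-\Delta_j)-(\Delta_k-\Delta_l)$. (We take the index set of $\mathscr S_4$ from the derivation in \cite{af}, which treats coinciding pairs separately.) In particular, the bound exceeds the trivial value $1$ as soon as two cells touch.

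\section{Equilibration for continuous variables}\label{sec:cv}

\subsection{Preliminary estimates}

For Borel sets $S,S'$ put $f_{S,S'}(t)=\Tr\{E(S)AE(S')\rho_t\}$. In proving upper bounds we take $\|A\|\le1$, and we may make two reductions.

First, we may assume $\rho_t=|\psi_t\rangle\langle\psi_t|$. Indeed, purifying $\rho_0$ and replacing $H,A$ by $H\otimes I,A\otimes I$ changes neither $\mu$ nor the functions $f_{S,S'}$.

Second, we may assume that $A$ has finite rank. Indeed, if finite-rank projections $\Pi_n$ increase to $I$, the functions associated with $\Pi_nA\Pi_n$ converge pointwise and boundedly to those associated with $A$. For $A$ of finite rank, $f_{S,S'}$ is the Fourier transform of a finite measure carried by $\overline{S-S'}$, so Lemma~\ref{lem:orth} applies.

\begin{lemma}[\textbf{Estimate within a cell}]\label{lem:diag}
For a bounded Borel set $S$, define $\theta_T(S)\ge0$ by
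\[
\theta_T(S)^2=\min\Big\{1,\ \frac2{T^2}\int_0^T\!\!\int_0^T\big(1-|\varphi_S(t-s)|^2\big)\,dt\,ds\Big\}.
\]
Then $\theta_T(S)\le Tv(S)/\sqrt3$, and $\sd_T(f_{S,S})\le\mu(S)\theta_T(S)$ whenever $\|A\|\le1$.
\end{lemma}

\begin{proof}
We have $|f_{S,S}|\le\mu(S)$. The formula for the trace distance between pure states gives
\[
|f_{S,S}(t)-f_{S,S}(s)|^2\le4\mu(S)^2\big(1-|\varphi_S(t-s)|^2\big).
\]
The second claim now follows from \eqref{eq:sd}. For the first, let $X,Y$ be independent with law $\mu$ conditioned on $S$. Then $1-|\varphi_S(t)|^2=\mathbb E[1-\cos t(X-Y)]\le t^2v(S)^2$, and the mean of $(t-s)^2$ over $[0,T]^2$ is $T^2/6$.
\end{proof}

\begin{lemma}[\textbf{Estimate between cells}]\label{lem:off}
Let $\Delta_i$ be finitely many disjoint bounded Borel sets, let $\beta_i=\mu(\Delta_i)$, and let $\mathcal P$ be a set of ordered pairs of indices. Suppose that $(\Delta_i-\Delta_j)_{(i,j)\in\mathcal P}$ has $\delta$-resonance number at most $\mathcal N$. Then, for $\|A\|\le1$,
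\[
\sd_T\Big(\sum_{(i,j)\in\mathcal P}f_{\Delta_i,\Delta_j}\Big)^2\le\Big(1+\frac{2\pi}{\delta T}\Big)\,\mathcal N\sum_i\beta_i^2 .
\]
\end{lemma}

\begin{proof}
Discard cells with $\beta_i=0$. The vectors $e_i(t)=\beta_i^{-1/2}E(\Delta_i)\psi_t$ are orthonormal, and
\[
f_{\Delta_i,\Delta_j}=\sqrt{\beta_i\beta_j}\,a_{ij},\qquad a_{ij}(t)=\langle e_i(t)|A|e_j(t)\rangle .
\]
By Bessel's inequality, all row and column sums of $(|a_{ij}(t)|^2)$ are at most $1$. The inequality $xy\le(x^2+y^2)/2$ therefore gives, for every $t$,
\begin{equation}\label{eq:bessel}
\sum_{i,j}\beta_i\beta_j|a_{ij}|^2\le\sum_i\beta_i^2,\qquad\sum_{i,j}\sqrt{\beta_i\beta_j}\,|a_{ij}|^2\le1 .
\end{equation}
Combine the first of these with Lemma~\ref{lem:orth}.
\end{proof}

\subsection{Finite-time bounds}

The two theorems of this subsection make no assumption on the spectral type of $H$.

\begin{theorem}[\textbf{Finite-time bound for arbitrary states}]\label{thm:upper}
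Let $\Delta_i$ be countably many disjoint bounded Borel sets whose masses $\beta_i=\mu(\Delta_i)$ sum to one. Let $\mathcal N(\delta)$ be the $\delta$-resonance number of $(\Delta_i-\Delta_j)_{i\ne j}$. For every bounded $A$ and all $T,\delta>0$,
\[
\sigma_A(T)\le\|A\|\left[\sum_i\beta_i\theta_T(\Delta_i)+\Big(\Big(1+\frac{2\pi}{\delta T}\Big)\mathcal N(\delta)\sum_i\beta_i^2\Big)^{1/2}\right].
\]
\end{theorem}

\begin{proof}
The function $f_A$ is the uniform limit of $\sum_{i,j\le n}f_{\Delta_i,\Delta_j}$. Apply Lemma~\ref{lem:diag} to the terms with $i=j$ and Lemma~\ref{lem:off} to the others.
\end{proof}

\begin{remark}[\textbf{Comparison with Theorem~\ref{thm:af}}]
Suppose the right-hand side of Theorem~\ref{thm:af} is less than $1$. Then $\mathcal N(5/T)\le1$, because $2\sinc y>1/3$ for $|y|\le5/2$. Also $\theta_T(\Delta_i)^2\le\mathscr F/2$. Theorem~\ref{thm:upper} and the Cauchy--Schwarz inequality give, for $\|A\|\le1$,
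\[
\sigma_A^2(T)\le\Big(\frac32+\frac{2\pi}5\Big)\Big(\mathscr F+\sum_i\beta_i^2\Big)\le3\Big(\mathscr F+\sum_i\beta_i^2\Big).
\]
This is Theorem~\ref{thm:af} without $\mathscr S_2$ and $\mathscr S_4$. When the cells are single eigenvalues, Theorem~\ref{thm:upper} is an estimate of the type proved in \cite{sf}.
\end{remark}

To obtain a converse we choose the cells according to $T$. For $j\in\mathbb Z$, put $I_j=[j/T,(j+1)/T)$ and $J_j=I_j\cup I_{j+1}$, and define
\[
\mathsf S(T)=T\sum_j\mu(J_j)v(J_j),\qquad
\mathsf R(T)=\sup_{k\ge2}\sum_j\sqrt{\mu(I_j)\mu(I_{j+k})},
\]
where $k$ is an integer. The term $\mathsf S$ measures how much of $\mu$ is splitting at scale $1/T$. The term $\mathsf R$ measures the overlap of $\mu$ with its translates at that resolution.

\begin{theorem}[\textbf{Two-sided estimate}]\label{thm:criterion}
For every state and every $T>0$,
\[
\sigma_*(T)\le2\,\mathsf S(T)+7\sqrt{\mathsf R(T)} .
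\]
If the state is pure, then also $\sigma_*(T)\ge\max\{\mathsf S(T)/5,\ \mathsf R(T)/13\}$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:crit}.
\end{proof}

\subsection{Estimates from below}

Fix $T_0>0$, and put
\begin{equation}\label{eq:chi}
T_n=2^nT_0,\qquad\chi_n=(\log2)\sum_{k=1}^n\sigma_*(T_k).
\end{equation}
The next two lemmas are the competing effects described in the introduction.

\begin{lemma}[\textbf{Small fluctuations confine the state}]\label{lem:confine}
For each $\eta\in(0,1/2)$ there are a constant $C$ and projections $P_n$ such that, for all $n$,
\[
\rank P_n\le Ce^{\chi_n/(1-2\eta)},\qquad\Tr\{P_n\bar\rho_{T_n}\}\ge\eta .
\]
\end{lemma}

\begin{proof}
Let $\bar\rho_T'=U_T\bar\rho_TU_T^\dagger$, the average of $\rho_t$ over $[T,2T]$. Take $A$ to be the sign of $\bar\rho_T-\bar\rho_T'$. The means of $f_A$ over the two halves of $[0,2T]$ then differ by $\|\bar\rho_T-\bar\rho_T'\|_1$, so
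\[
\tfrac12\|\bar\rho_T-\bar\rho_T'\|_1\le\sigma_*(2T).
\]
The states $\bar\rho_T$ and $\bar\rho_T'$ have the same eigenvalues, and their mean is $\bar\rho_{2T}$. Lemma~\ref{lem:ent}(i) therefore gives $\Phi_\lambda(\bar\rho_{2T})\ge\Phi_\lambda(\bar\rho_T)-(\log2)\sigma_*(2T)$. By iteration,
\[
\Phi_\lambda(\bar\rho_{T_n})\ge\Phi_\lambda(\bar\rho_{T_0})-\chi_n .
\]

Write $\lambda=e^{-\ell}$. By Lemma~\ref{lem:ent}(ii) there is $\ell_0>0$ such that $\Phi_\lambda(\bar\rho_{T_0})\ge(1-\eta)\ell+2$ for all $\ell\ge\ell_0$. Choose $\ell=\ell_0+\chi_n/(1-2\eta)$. Then $\Phi_\lambda(\bar\rho_{T_n})\ge\eta\ell+2$, and Lemma~\ref{lem:ent}(iii) provides $P_n$, with $C=e^{\ell_0}$.
\end{proof}

\begin{lemma}[\textbf{A confined state fluctuates}]\label{lem:fluct}
Let $H$ have purely continuous spectrum, and let $\eta>0$. There is $c>0$ such that the following holds for all sufficiently large $T$. If some projection $P$ of finite rank $d$ satisfies $\Tr\{P\bar\rho_T\}\ge\eta$, then $\sigma_*^2(T)\ge c/d$.
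\end{lemma}

\begin{proof}
We expand in a basis of unitaries, as Short \cite{short} does for subsystems. Let $W_1,\dots,W_{d^2}$ be the clock-and-shift unitaries on the range of $P$, extended by zero. They satisfy $\sum_a|\Tr\{W_aX\}|^2=d\|PXP\|_2^2$. By \eqref{eq:nonsa},
\begin{equation}\label{eq:weyl}
2d\,\sigma_*^2(T)\ge\frac1d\sum_a\sigma_{W_a}^2(T)=\av{\|P\rho_tP\|_2^2}_T-\|P\bar\rho_TP\|_2^2 .
\end{equation}
Choose an operator $0\le\rho_0'\le\rho_0$ of finite rank $M$ with $\Tr\{\rho_0-\rho_0'\}\le\eta/2$, and put $\rho_t'=U_t\rho_0'U_t^\dagger$. Then
\[
\|P\rho_tP\|_2\ge\|P\rho_t'P\|_2\ge M^{-1/2}\Tr\{P\rho_t'\},\qquad\av{\Tr\{P\rho_t'\}}_T\ge\eta/2 .
\]
Hence the right-hand side of \eqref{eq:weyl} is at least $\eta^2/(4M)-\|\bar\rho_T\|_2^2$. The last term tends to zero by Lemma~\ref{lem:erg}.
\end{proof}

The observables used in these lemmas depend on $T$. The next lemma removes that dependence without any loss in the constant.

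\begin{lemma}[\textbf{One observable suffices}]\label{lem:generic}
Let $H$ have purely continuous spectrum, and let $h(T)>0$ satisfy $h(T)=o(\sqrt T)$. For generic $A\in\mathcal B$,
\[
\limsup_{T\to\infty}h(T)\sigma_A(T)=\limsup_{T\to\infty}h(T)\sigma_*(T).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

\subsection{The main result}

\begin{theorem}[\textbf{The optimal rate of equilibration}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] Let $H$ have purely continuous spectrum, and let $\rho_0$ be any density operator. Then
\begin{equation}\label{eq:integral}
\liminf_{T\to\infty}\frac1{\log\log T}\int_1^T\sigma_*(s)\,\frac{ds}s\ge2 .
\end{equation}
Moreover, for generic $A\in\mathcal B$,
\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\,(\log T)^2\sigma_A^2(T)\ge4 .
\end{equation}
\item[(b)] There is a singular probability measure $\mu$ on $[0,2]$, without atoms, such that every pair $(H,\rho_0)$ with energy distribution $\mu$ satisfies
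\begin{equation}\label{eq:sharp}
\sigma_A^2(T)\le\frac{4+o(1)}{(\log T)^2}\,\|A\|^2\qquad(T\to\infty),
\end{equation}
uniformly over all bounded $A$.
\end{itemize}
\end{theorem}

Multiplication by $x$ on $L^2(\mu)$, with initial vector $\psi=1$, is a bounded Hamiltonian with purely continuous spectrum and energy distribution $\mu$. Thus both constants in (a) are optimal, even in the setting of Theorem~\ref{thm:af}.

\begin{proof}
Part (b) is proved in Section~\ref{sec:example}. For (a), fix $T_0>0$ and $\eta\in(0,1/2)$, and put $\kappa=1/(2-4\eta)$. Lemmas~\ref{lem:confine} and~\ref{lem:fluct} give $c>0$ such that
\[
\sigma_*(T_n)\ge c\,e^{-\kappa\chi_n}\qquad\text{for all large }n .
\]
Since $\chi_n-\chi_{n-1}=(\log2)\sigma_*(T_n)\le\log2$, it follows that
\[
e^{\kappa\chi_n}-e^{\kappa\chi_{n-1}}\ge\kappa e^{\kappa\chi_{n-1}}(\chi_n-\chi_{n-1})\ge\kappa\,2^{-\kappa}c\log2
\]
for all large $n$. Thus $e^{\kappa\chi_n}$ grows at least linearly. Letting $\eta\to0$ gives
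\[
\liminf_{n\to\infty}\frac{\chi_n}{\log n}\ge2\qquad\text{for every }T_0>0 .
\]
Now regard $\chi_n$ as a function of $T_0$. By \eqref{eq:chi},
\[
\int_1^{2^n}\sigma_*(s)\,\frac{ds}s=\frac1{\log2}\int_{1/2}^1\chi_n(T_0)\,\frac{dT_0}{T_0}.
\]
Fatou's lemma proves \eqref{eq:integral} along $T=2^n$, and monotonicity of the integral proves it for all $T$.

If $\sigma_*(s)\le c'/\log s$ for all large $s$, the integral in \eqref{eq:integral} is at most $c'\log\log T+O(1)$, so $c'\ge2$. Hence $\limsup_T(\log T)\sigma_*(T)\ge2$. Lemma~\ref{lem:generic} with $h(T)=\log(2+T)$ gives \eqref{eq:limsup}.
\end{proof}

\begin{corollary}[\textbf{A necessary and sufficient condition}]\label{cor:iff}
Let $H$ have purely continuous spectrum, and let $\rho_0$ be pure. Every bounded observable equilibrates on average if and only if $\mathsf S(T)+\mathsf R(T)\to0$. In that case the convergence is uniform over $\mathcal B$.
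\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:criterion} with Lemma~\ref{lem:generic} for $h=1$.
\end{proof}

A measure is called $\alpha$-continuous if it vanishes on every Borel set of zero $\alpha$-dimensional Hausdorff measure.

\begin{corollary}[\textbf{Dimension obstructs equilibration}]\label{cor:dim}
Let $H$ have purely continuous spectrum, and let $\rho_0$ be any density operator.
\begin{itemize}
\item[(i)] If $\mu$ is $\alpha$-continuous with $0<\alpha\le1$, then $\limsup_T\sigma_A(T)\ge\alpha$ for generic $A\in\mathcal B$.
\item[(ii)] If every bounded observable equilibrates on average, then $\mu$ is carried by a set of Hausdorff dimension zero.
\end{itemize}
\end{corollary}

\begin{proof}
We use the following results of Last \cite{last}. The vectors with $\alpha$-continuous spectral measure form a closed subspace $\mathscr H_\alpha$ that reduces $H$. The vectors in its orthogonal complement have spectral measures carried by sets of zero $\alpha$-dimensional Hausdorff measure. Finally, the vectors $\phi$ with uniformly $\alpha$-H\"older spectral measure are dense in $\mathscr H_\alpha$, and each satisfies
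\[
\av{|\langle\xi|U_t\phi\rangle|^2}_T\le C_\phi\|\xi\|^2T^{-\alpha}\qquad\text{for all }\xi\text{ and }T>0 .
\]

In (i), $\rho_0$ is supported in $\mathscr H_\alpha$. Approximate it within $\eta/2$ in trace norm by a finite positive combination of operators $|\phi\rangle\langle\phi|$ with $\phi$ as above. The projections of Lemma~\ref{lem:confine} then satisfy $\eta/2\le C'T_n^{-\alpha}\rank P_n$, with $C'$ independent of $n$. Therefore
\[
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\sigma_*(T_k)=\liminf_{n\to\infty}\frac{\chi_n}{n\log2}\ge(1-2\eta)\alpha .
\]
Let $\eta\to0$ and apply Lemma~\ref{lem:generic} with $h=1$.

For (ii), suppose that $\rho_0$ has positive weight in some $\mathscr H_\alpha$. Applying (i) to its normalized compression to $\mathscr H_\alpha$ gives an observable that does not equilibrate. So, for every $n$, the measure $\mu$ is carried by a set of zero $(1/n)$-dimensional Hausdorff measure. Intersect these sets.
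\end{proof}

The case $\alpha=1$ covers every absolutely continuous energy distribution, and in particular the quadratic Hamiltonian used as an example in \cite{af}. There, some fixed $A\in\mathcal B$ has $\limsup_T\sigma_A^2(T)=1$. No bound that is uniform in the observable can then stay below $1$ for all large $T$.

\subsection{Effective equilibration}

Let $\mathscr M$ be a finite family of POVMs $\{M_{lr}\}_r$, with $q<\infty$ outcomes in total. As in \cite{short,af}, put
\[
D_{\mathscr M}(\rho,\rho')=\max_l\frac12\sum_r\big|\Tr\{M_{lr}(\rho-\rho')\}\big| .
\]

\begin{corollary}[\textbf{Effective equilibration}]
For every $H$, every $\rho_0$ and every $T>0$,
\[
\av{D_{\mathscr M}(\rho_t,\bar\rho_T)}_T\le\tfrac12\sqrt q\,\sigma_*(T).
\]
For the measure of Theorem~\ref{thm:main}(b), the right-hand side is at most $(1+o(1))\sqrt q/\log T$.
\end{corollary}

\begin{proof}
Every operator $\sum_r\pm M_{lr}$ belongs to $\mathcal B$. Averaging its variance over independent signs gives $\sum_r\sigma_{M_{lr}}^2(T)\le\sigma_*^2(T)$. By the Cauchy--Schwarz inequality, a POVM with $q_l$ outcomes has mean square distinguishability at most $q_l\sigma_*^2(T)/4$. Sum over $l$ and take the square root.
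\end{proof}

The corresponding bound in \cite{af} is linear in $q$. For discrete spectra the square root was obtained in \cite{mfs}.

\section{An extremal example}\label{sec:example}

We now prove Theorem~\ref{thm:main}(b). The measure lives on a Cantor set whose cells split one group at a time. Near the time $T=e^u$, a group of mass about $2/u$ is splitting, and it supplies the leading fluctuation. The cells are placed so that all other contributions are $o(1/u)$.

\subsection{Sidon sets}

Call a finite set $X\subset\mathbb R$ \emph{$\delta$-Sidon} if its points are at least $\delta$ apart and
\[
|(x-y)-(x'-y')|\ge\delta
\]
for any two distinct ordered pairs $(x,y)$, $(x',y')$ of distinct points of $X$. The usual greedy construction takes the following form.

\begin{lemma}[\textbf{Adding a point}]\label{lem:greedy}
Let $X$ be $\delta$-Sidon with at most $M$ points, $M\ge1$. Every interval of length at least $5M^3\delta$ contains a point $z\notin X$ such that $X\cup\{z\}$ is $\delta$-Sidon.
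\end{lemma}

\begin{proof}
It suffices that $z$ be at distance at least $\delta$ from all the points $x+y-x'$ and $(x+y)/2$ with $x,y,x'\in X$. This excludes a set of length at most $2\delta(M^3+M^2)\le4M^3\delta$.
\end{proof}

We also use the set of Erd\H{o}s and Tur\'an \cite{et}. For an odd prime $K$, put
\[
a_k=2Kk+(k^2\bmod K)\in[0,2K^2-1],\qquad0\le k<K .
\]
The differences $a_k-a_l$ with $k\ne l$ are distinct integers. Indeed, $a_k-a_l=a_{k'}-a_{l'}$ forces $k-l=k'-l'$ and $k^2-l^2\equiv k'^2-l'^2\pmod K$, and hence $k=k'$.

\subsection{The measure}

For $g\ge2$ choose a prime $K_g\in[g^4,2g^4]$. For large $g$, put
\[
N_g=K_2K_3\cdots K_{g-1},\qquad V_g=\sqrt{N_{g-2}},\qquad L_g=\log K_g,\qquad\tau_g=\log(K_gL_g^2).
\]
As $g\to\infty$, we have $\log N_{g+1}=O(g\log g)$, and therefore
\begin{equation}\label{eq:params}
\log N_{g+1}=o(V_g),\quad\log N_{g+1}=o(\sqrt{K_g}),\quad V_{g+1}=o(\sqrt{N_g}),\quad\log\frac{V_{g+1}}{V_g}\sim\frac{\tau_g}2 .
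\end{equation}
For the last two, note that $V_{g+1}^2=N_g/K_{g-1}$ and $V_{g+1}/V_g=\sqrt{K_{g-2}}$.

Fix a sufficiently large $g_0$. For $g\ge g_0$ we construct an $e^{-0.6V_g}$-Sidon set $X_g$ with $N_g$ points. Lemma~\ref{lem:greedy} provides $X_{g_0}\subset[0,1]$.

Suppose $X_g$ is given, and drop the index $g$ from $K$, $L$ and $\tau$. Let $n$ run over the nonnegative integers for which $u_n:=V_g+n\tau\le V_{g+1}/2$, and put
\[
w_n=e^{-u_n},\qquad h_n=\frac{w_n}{4K^2},\qquad\delta_n=\frac{h_n}{50N_{g+1}^3}.
\]
By \eqref{eq:params}, $\delta_n\ge e^{-0.6V_{g+1}}$, and
\[
Z:=\sum_n\frac1{u_n}=\frac1\tau\log\frac{V_{g+1}}{2V_g}+O\Big(\frac1{V_g}\Big)\longrightarrow\frac12\qquad(g\to\infty).
\]
Divide $X_g$ into groups $G_n$, possibly empty, with $|G_n|\le\lceil N_g/(Zu_n)\rceil$. Since $u_n=o(N_g)$, uniformly in $n$ we have
\begin{equation}\label{eq:mass}
m_n:=\frac{|G_n|}{N_g}\le\frac{2+o(1)}{u_n}.
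\end{equation}

Treat the groups in order of increasing $n$. For each $x\in G_n$, choose $K$ \emph{children}
\[
x_k\in x+h_n\big[a_k,\,a_k+\tfrac1{10}\big],\qquad0\le k<K,
\]
one at a time, so that the set of all children chosen so far in this generation is $\delta_n$-Sidon. Lemma~\ref{lem:greedy} allows this, because $h_n/10=5N_{g+1}^3\delta_n$ and $\delta_n$ decreases with $n$. Let $X_{g+1}$ be the set of all children. It has $N_{g+1}$ points and is $e^{-0.6V_{g+1}}$-Sidon, which completes the induction.

To $x\in G_n$ attach the cell $\Delta_x=[x,x+w_n]$. The cells of generation $g$ have length at most $e^{-V_g}$, so they are disjoint. Since $e^{-V_{g+1}}\le h_n/10$,
\begin{equation}\label{eq:nest}
\Delta_{x_k}\subset x+h_n\big[a_k,\,a_k+\tfrac15\big]\subset\Delta_x .
\end{equation}
Hence there is a probability measure $\mu$ on $[0,2]$ with $\mu(\Delta_x)=1/N_g$ for every $x\in X_g$ and every $g\ge g_0$. It has no atoms because $N_g\to\infty$. It is singular because $N_ge^{-V_g}\to0$.

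\subsection{Estimating the fluctuations}

Let $\|A\|\le1$ and $u=\log T$. For large $T$, choose $g$ with
\[
\tfrac34V_g\le u\le\tfrac34V_{g+1}.
\]
All error terms below are uniform in $A$ and in $u$ within this range. Abbreviate $f_{xy}=f_{\Delta_x,\Delta_y}$, and write
\[
f_A=\sum_{\substack{x,y\in X_g\\x\ne y}}f_{xy}+\sum_nF_n,\qquad F_n=\sum_{x\in G_n}f_{xx}.
\]

\medskip\noindent\emph{Different cells.}
The sets $\Delta_x-\Delta_y$ with $x\ne y$ in $X_g$ are separated from one another by at least $e^{-0.6V_g}-2e^{-V_g}\ge1/T$. By Lemma~\ref{lem:off} with $\delta=1/T$, the first sum has standard deviation at most $\sqrt{(1+2\pi)/N_g}$. This is $o(1/u)$ by \eqref{eq:params}.

\medskip\noindent\emph{Motion within the children.}
For $z\in X_{g+1}$, Lemma~\ref{lem:diag} gives $\sd_T(f_{zz})\le\mu(\Delta_z)Te^{-V_{g+1}}$. Hence
\begin{equation}\label{eq:children}
\sum_{z\in X_{g+1}}\sd_T(f_{zz})\le e^{-V_{g+1}/4}=o(1/u).
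\end{equation}

\medskip
Put $y_n=Tw_n=e^{u-u_n}$. These numbers decrease by the factor $KL^2$ at each step. We divide the groups into four classes:
\begin{center}
\begin{tabular}{ll}
waiting: & $y_n\le1/L$,\\
active: & $1/L<y_n\le KL$,\\
recent: & $KL<y_n<400K^2N_{g+1}^3$,\\
old: & $y_n\ge400K^2N_{g+1}^3$, that is, $T\delta_n\ge2$.
\end{tabular}
\end{center}
A waiting group has $u_n\ge u$. An active or recent group has $|u_n-u|=O(\log N_{g+1})=o(u)$. By \eqref{eq:mass}, every group in these three classes satisfies
\[
m_n\le(2+o(1))/u .
\]

\medskip\noindent\emph{Waiting groups.}
Lemma~\ref{lem:diag} gives $\sd_T(F_n)\le m_ny_n$. The waiting $y_n$ sum to at most $2/L$, so these groups contribute $o(1/u)$.

\medskip\noindent\emph{The active group.}
At most one group is active. For it, $\sd_T(F_n)\le m_n\le(2+o(1))/u$.

\medskip\noindent\emph{Recent groups.}
For $x\in G_n$, expand $f_{xx}=\sum_{k,l}f_{x_kx_l}$. The terms with $k=l$ are covered by \eqref{eq:children}. For $k\ne l$, \eqref{eq:nest} gives
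\[
\Delta_{x_k}-\Delta_{x_l}\subset h_n\big(a_k-a_l+[-\tfrac15,\tfrac15]\big).
\]
The integers $a_k-a_l$ are distinct. So, for fixed $x$, the $(1/T)$-resonance number of these sets is at most $2+2/(h_nT)=2+8K^2/y_n$. The squared masses of the children of $x$ sum to $1/(KN_g^2)$. Lemma~\ref{lem:off} therefore gives
\[
\sum_{x\in G_n}\sd_T\Big(\sum_{k\ne l}f_{x_kx_l}\Big)\le m_n\Big((1+2\pi)\Big(\frac2K+\frac{8K}{y_n}\Big)\Big)^{1/2}.
\]
There are $O(\log N_{g+1})$ recent groups, and the sum of $\sqrt{K/y_n}$ over them is at most $2/\sqrt L$. By \eqref{eq:params}, their total contribution is
\[
O\Big(\frac1u\Big(\frac{\log N_{g+1}}{\sqrt K}+\frac1{\sqrt L}\Big)\Big)+o(1/u)=o(1/u).
\]

\medskip\noindent\emph{Old groups.}
If there are any, they are $G_0,\dots,G_{n_*}$ for some $n_*$, and their children form a $\delta_{n_*}$-Sidon set. Expand each $f_{xx}$ as above, and use \eqref{eq:children} for the terms with $k=l$. The sets $\Delta_{x_k}-\Delta_{x_l}$, taken over all old $x$ and all $k\ne l$, are separated from one another by at least
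\[
\delta_{n_*}-2e^{-V_{g+1}}\ge1/T .
\]
One application of Lemma~\ref{lem:off} to all these pairs bounds the standard deviation of their sum by $\sqrt{(1+2\pi)/N_{g+1}}=o(1/u)$.

\medskip
Adding the contributions gives $\sigma_A(T)\le(2+o(1))/\log T$. This is \eqref{eq:sharp}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Conclusion}

For Hamiltonians with purely continuous spectrum, the fastest possible decay of the worst-case variance is $4/(\log T)^2$. This optimality concerns the upper limit as $T\to\infty$ and the logarithmic average \eqref{eq:integral}; it does not exclude smaller values on particular time windows. Theorem~\ref{thm:upper} settles the extension to mixed states asked for in \cite{af}, and Corollary~\ref{cor:iff} supplies a necessary and sufficient condition for pure states.

By Corollary~\ref{cor:dim}, a theory of equilibration for absolutely continuous spectra must restrict either the observables or the time window. The observables in our lower bounds are generic in the sense of Baire, and we do not claim that they are local or easy to measure. It remains open whether the lower bound $\alpha$ in Corollary~\ref{cor:dim} is optimal for $0<\alpha<1$.

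\appendix

\section{Proof of Lemma~\ref{lem:ent}}\label{app:ent}

(i) The function $p\mapsto(p+\lambda)\log(1+p/\lambda)$ is Lipschitz on $[0,1]$ and vanishes at $0$. The decreasingly ordered eigenvalues of two density operators satisfy $\sum_j|p_j-p_j'|\le\|\rho-\rho'\|_1$. So $\Phi_\lambda$ is continuous in trace norm, and we may assume that the space is finite dimensional.

For $-1\le s\le1$, put
\[
D=\frac{\rho-\rho'}2,\qquad B_s=\lambda I+\frac{\rho+\rho'}2+sD,\qquad G(s)=\Tr\{B_s\log B_s\}.
\]
Then $G(s)-\Phi_\lambda(B_s-\lambda I)$ does not depend on $s$. Differentiation gives
\[
G''(s)=\Tr\{D\,\mathcal T_s(D)\},\qquad\mathcal T_s(X)=\int_0^\infty(B_s+y)^{-1}X(B_s+y)^{-1}\,dy .
\]
The map $\mathcal T_s$ preserves positivity, and $\mathcal T_s(B_s)=I$. Applying it to $B_s+(1-s)D=B_1\ge0$ and to $B_s-(1+s)D=B_{-1}\ge0$ gives
\[
-\frac I{1-s}\le\mathcal T_s(D)\le\frac I{1+s}\qquad(|s|<1).
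\]
The positive and negative parts of $D$ each have trace $\|D\|_1/2$, so $G''(s)\le\|D\|_1/(1-s^2)$. Therefore
\[
\frac{G(1)+G(-1)}2-G(0)=\frac12\int_{-1}^1(1-|s|)G''(s)\,ds\le\frac{\|D\|_1}2\int_{-1}^1\frac{ds}{1+|s|}=\|D\|_1\log2 .
\]

(ii) We have $\Phi_\lambda(\rho)\ge\sum_jp_j\log(1+p_j/\lambda)$. Divide by $\log(1/\lambda)$ and use Fatou's lemma.

(iii) The bound on the rank follows from $\Tr\rho=1$. Next, $\lambda\log(1+p_j/\lambda)\le p_j$. Finally, $\log(1+p_j/\lambda)$ is at most $\log2$ if $p_j\le\lambda$, and at most $\log2+\log(1/\lambda)$ otherwise. Summing gives
\[
\Phi_\lambda(\rho)\le1+\log2+\log(1/\lambda)\Tr\{P\rho\}. \tag*{$\square$}
\]

\section{Proof of Theorem~\ref{thm:criterion}}\label{app:crit}

Write $\beta_j=\mu(I_j)$, $\mathsf S=\mathsf S(T)$ and $\mathsf R=\mathsf R(T)$.

\medskip\noindent\emph{The upper bound.}
Take $\rho_0$ pure and $A$ of finite rank, with $\|A\|\le1$. Projecting $\psi_0$ onto finitely many cells changes $f_A$ by a uniformly small amount and, by \eqref{eq:mono}, increases neither $\mathsf S$ nor $\mathsf R$. Lemma~\ref{lem:diag} and \eqref{eq:bessel} remain valid for vectors of norm less than one. So we may assume that all sums are finite.

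Put $F_k=\sum_jf_{I_{j+k},I_j}$. Then
\[
f_A=\sum_jf_{J_j,J_j}-\sum_jf_{I_j,I_j}+\sum_{|k|\ge2}F_k .
\]
By Lemma~\ref{lem:diag} and \eqref{eq:mono}, each of the first two sums has standard deviation at most $\mathsf S/\sqrt3$.

For the third, use the notation of Lemma~\ref{lem:off}. The Cauchy--Schwarz inequality and \eqref{eq:bessel} give
\[
\sum_{|k|\ge2}|F_k(t)|^2\le\mathsf R\sum_{j,k}\sqrt{\beta_j\beta_{j+k}}\,|a_{j+k,j}(t)|^2\le\mathsf R .
\]
The frequencies of $F_k$ lie in $[(k-1)/T,(k+1)/T]$, and these intervals have $(1/T)$-resonance number at most $5$. By Lemma~\ref{lem:orth}, the third sum has standard deviation at most $\sqrt{5(1+2\pi)\mathsf R}\le7\sqrt{\mathsf R}$.

\medskip\noindent\emph{The lower bound by $\mathsf R$.}
Let the state be pure, and fix $k\ge2$. Put $e_j=\beta_j^{-1/2}E(I_j)\psi_{T/2}$, with $e_j=0$ if $\beta_j=0$. The operator $A=\sum_j|e_j\rangle\langle e_{j+k}|$ has norm at most one. For $|y|\le1/2$,
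\[
f_A(T/2+Ty)=\sum_j\sqrt{\beta_j\beta_{j+k}}\;\overline{\varphi_{I_j}(Ty)}\,\varphi_{I_{j+k}}(Ty)=\int e^{-i\omega y}\,\nu(d\omega),
\]
where $\nu$ is a positive measure on $[k-1,k+1]$ of mass $r_k=\sum_j\sqrt{\beta_j\beta_{j+k}}$.

The function $b(y)=e^{iky}-\sinc(k/2)$ has mean zero and $L^2$ norm at most one on $[-1/2,1/2]$. Integrating $f_A(T/2+Ty)$ against it gives
\[
\sigma_A(T)\ge\int\Big[\sinc\frac{k-\omega}2-\sinc\frac k2\,\sinc\frac\omega2\Big]\nu(d\omega)\ge\big(\sinc\tfrac12-\sinc1\big)r_k\ge0.117\,r_k .
\]
By \eqref{eq:nonsa}, $\sigma_*(T)\ge r_k/13$. Take the supremum over $k$.

\medskip\noindent\emph{The lower bound by $\mathsf S$.}
Restrict $j$ to a parity class that carries at least half of the sum defining $\mathsf S$, and discard the indices with $v_j:=v(J_j)=0$. The remaining intervals $J_j$ are disjoint. Let $c_j$ be the mean of $\mu$ conditioned on $J_j$. The vectors
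\[
e_j=\mu(J_j)^{-1/2}E(J_j)\psi_{T/2},\qquad e_j'=v_j^{-1}(H-c_j)e_j
\]
together form an orthonormal family. Hence $A=i\sum_j\big(|e_j\rangle\langle e_j'|-|e_j'\rangle\langle e_j|\big)$ belongs to $\mathcal B$.

Let $X_j,Y_j$ be independent with law $\mu$ conditioned on $J_j$. Then
\begin{align*}
f_A(T/2+t)&=2\sum_j\frac{\mu(J_j)}{v_j}\,\mathbb E\big[(X_j-c_j)\sin t(X_j-Y_j)\big]\\
&=\sum_j\frac{\mu(J_j)}{v_j}\,\mathbb E\big[(X_j-Y_j)\sin t(X_j-Y_j)\big].
\end{align*}
This function is odd in $t$, so its mean over $|t|\le T/2$ is zero. In that range $|t(X_j-Y_j)|\le1$. Since $\mathbb E(X_j-Y_j)^2=2v_j^2$,
\[
|f_A(T/2+t)|\ge2(\sin1)\,|t|\sum_j\mu(J_j)v_j\ge(\sin1)\,\frac{|t|}T\,\mathsf S .
\]
Therefore $\sigma_A(T)\ge(\sin1)\,\mathsf S/\sqrt{12}\ge\mathsf S/5$. \qed

\section{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

Let $\Lambda=\limsup_Th(T)\sigma_*(T)$, which may be infinite. We may assume $\Lambda>0$. For a rational $c\in(0,\Lambda)$ and an integer $m\ge1$, put
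\[
\mathcal C=\{A\in\mathcal B:\ h(T)\sigma_A(T)\le c\ \text{ for all }T\ge m\}.
\]
This set is convex and symmetric. It is closed in the weak operator topology, by dominated convergence. By Baire's theorem it suffices to show that each such set has empty interior in $\mathcal B$.

Suppose that $A_0$ is an interior point. Then there is a finite-rank projection $P$ such that $\mathcal C$ contains every $A\in\mathcal B$ with $PAP=PA_0P$. Put $Q=I-P$. For every $B\in\mathcal B$, both operators $PA_0P\pm QBQ$ belong to $\mathcal C$. Hence $QBQ\in\mathcal C$.

We now remove the projection by averaging it along the dynamics. Fix $S>0$, and for $0\le s\le S$ put $P_s=U_sPU_s^\dagger$ and $Q_s=I-P_s$. Given $A\in\mathcal B$, let $B=U_s^\dagger AU_s$. Then
\[
f_{Q_sAQ_s}(t)=f_{QBQ}(t-s).
\]
For a function bounded by $1$, shifting the window by at most $S$ increases the variance by at most $4S/T$. Thus
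\[
\sigma_{Q_sAQ_s}(T)\le\frac c{h(T)}+2\sqrt{S/T}\qquad(T\ge m).
\]
By Minkowski's inequality the same bound holds for the weak integral $A_S=S^{-1}\int_0^SQ_sAQ_s\,ds$.

Let $\bar P=S^{-1}\int_0^SP_s\,ds$. We have
\[
A-A_S=\bar PA+A\bar P-\frac1S\int_0^SP_sAP_s\,ds,\qquad-P_s\le P_sAP_s\le P_s .
\]
So $A-A_S$ is self-adjoint, with norm at most $\varepsilon_S:=3\|\bar P\|$. By Lemma~\ref{lem:erg}, $\varepsilon_S\to0$ as $S\to\infty$. Taking the supremum over $A\in\mathcal B$ gives
\[
(1-\varepsilon_S)\,\sigma_*(T)\le\frac c{h(T)}+2\sqrt{S/T}\qquad(T\ge m).
\]
Multiply by $h(T)$ and let $T\to\infty$, and then let $S\to\infty$. This gives $\Lambda\le c$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{af} A.~Acevedo and A.~Falc\'o, Finite-time quantum equilibration for continuous variables, arXiv:2412.00982 (2024).

\bibitem{audenaert} K.~M.~R. Audenaert, Quantum skew divergence, J. Math. Phys. \textbf{55}, 112202 (2014).

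\bibitem{briet} J.~Bri\"et and P.~Harremo\"es, Properties of classical and quantum Jensen--Shannon divergence, Phys. Rev. A \textbf{79}, 052311 (2009).

\bibitem{cwiklinski} P.~\'Cwikli\'nski, Finite-time quantum equilibration from local correlations, arXiv:2610.16351 (2026).

\bibitem{et} P.~Erd\H{o}s and P.~Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, J. London Math. Soc. \textbf{16}, 212--215 (1941).

\bibitem{garcia} L.~P. Garc\'ia-Pintos, N.~Linden, A.~S.~L. Malabarba, A.~J. Short and A.~Winter, Equilibration time scales of physically relevant observables, Phys. Rev. X \textbf{7}, 031027 (2017).

\bibitem{gogolin} C.~Gogolin and J.~Eisert, Equilibration, thermalisation, and the emergence of statistical mechanics in closed quantum systems, Rep. Prog. Phys. \textbf{79}, 056001 (2016).

\bibitem{ght} S.~Goldstein, T.~Hara and H.~Tasaki, Time scales in the approach to equilibrium of macroscopic quantum systems, Phys. Rev. Lett. \textbf{111}, 140401 (2013).

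\bibitem{guarneri} I.~Guarneri, On the dynamical meaning of spectral dimensions, arXiv:math-ph/9804009 (1998).

\bibitem{last} Y.~Last, Quantum dynamics and decompositions of singular continuous spectra, J. Funct. Anal. \textbf{142}, 406--445 (1996).

\bibitem{linden} N.~Linden, S.~Popescu, A.~J. Short and A.~Winter, Quantum mechanical evolution towards thermal equilibrium, Phys. Rev. E \textbf{79}, 061103 (2009).

\bibitem{mfs} A.~S.~L. Malabarba, T.~Farrelly and A.~J. Short, Comparing classical and quantum equilibration, arXiv:1604.02387 (2016).

\bibitem{malabarba} A.~S.~L. Malabarba, L.~P. Garc\'ia-Pintos, N.~Linden, T.~C. Farrelly and A.~J. Short, Quantum systems equilibrate rapidly for most observables, Phys. Rev. E \textbf{90}, 012121 (2014).

\bibitem{reimann} P.~Reimann, Foundation of statistical mechanics under experimentally realistic conditions, Phys. Rev. Lett. \textbf{101}, 190403 (2008).

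\bibitem{short} A.~J. Short, Equilibration of quantum systems and subsystems, New J. Phys. \textbf{13}, 053009 (2011).

\bibitem{sf} A.~J. Short and T.~C. Farrelly, Quantum equilibration in finite time, New J. Phys. \textbf{14}, 013063 (2012).

\bibitem{vaaler} J.~D. Vaaler, Some extremal functions in Fourier analysis, Bull. Amer. Math. Soc. \textbf{12}, 183--216 (1985).

\bibitem{vikram} A.~Vikram, Aperiodicity is sufficient for macroscopic thermalization, arXiv:2608.13462 (2026).

\end{thebibliography}

\end{document}
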